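\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Conventions}
\newtheorem{nota}{Notation}
\newtheorem{assu}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
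\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}

\title[$\G_a^n$-structures on varieties with $B_2=2$]
{$\G_a^n$-structures on threefolds and fourfolds with second Betti number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify all smooth projective varieties of dimension $n=3$ or $4$ with second Betti number two which admit $\G_a^n$-structures. Exactly $23$ types of Fano fourfolds occur among them.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties are defined over $\C$. Our subject is the following class of compactifications of the vector group $\G_a^n$.

\begin{defi}[{cf.\ \cite[Definition 2.1]{HT}}]
A \emph{$\G_a^n$-structure} on an $n$-dimensional variety is an action of $\G_a^n$ with a dense orbit. The complement of this orbit is the \emph{boundary}. A variety with such an action is a \emph{$\G_a^n$-variety}.
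\end{defi}

B.\ Hassett and Y.\ Tschinkel \cite{HT} proposed $\G_a^n$-varieties as additive counterparts of toric varieties. They showed that $\P^3$ and the quadric $Q^3$ are the only smooth projective $\G_a^3$-varieties with second Betti number $B_2=1$. The smooth Fano $\G_a^3$-varieties were then listed by Z.\ Huang and P.\ Montero \cite{HM}. B.\ Fu and P.\ Montero \cite{FM} treated Fano manifolds of index at least $n-2$, and pointed out that in dimension four this leaves the Fano manifolds of index one with $B_2\ge2$. For singular quintic del Pezzo varieties, see \cite{DKM}.

When $B_2=2$, a smooth projective $\G_a^n$-variety need not be Fano. On the toric side, P.\ Kleinschmidt \cite{Kle} proved that only projectivizations of split bundles on projective spaces occur. The additive problem was taken up for $n=3$ by M.\ Nagaoka \cite{Nag}, who settled the case of an extremal contraction onto a curve: the answer is the $\P^2$-bundles over $\P^1$.

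We solve this problem completely for $n=3$ and $n=4$. The answer involves the following varieties.

\begin{defi}\label{def:ex}
(a) Let $P,Q\in\C[x_1,\dots,x_{n-1}]$ be coprime forms of degrees $p>q\ge1$. If $n=4$, assume that the plane curves $P=0$ and $Q=0$ meet transversally. Over $\P^{n-1}_{[t:x_1:\dots:x_{n-1}]}$, set
\[
X_{P,Q}=\{Py_0+Qy_1+ty_2=0\}\subset\P(\cO(p)\oplus\cO(q)\oplus\cO(1)).
\]

(b) Let $k,l\ge0$. Let $\vp,\psi,\chi\in\C(x_1,x_2)$ be homogeneous of degrees $k+1$, $l-k+1$, $l+1$, where zero is allowed. We call $\tau=(k,l,\vp,\psi,\chi)$ \emph{admissible} if $d\vp\wedge d\psi=0$ and one of the following holds: $k\ge1$; $\psi=0$; or $k=l=0$ and $\psi=\vp$. We write $\cE_\tau$ for the rank three bundle on $\P^2$ such that $H^0(\cE_\tau(j))$ consists of the $(g_0,g_1,g_2)\in\C[x_1,x_2]^3$ with
\begin{gather*}
\deg g_2\le j-l,\qquad \deg(g_1+\psi g_2)\le j-k,\\
\deg\Big(g_0+\vp g_1+\big(\chi+\tfrac{k+1}{l+2}\vp\psi\big)g_2\Big)\le j.
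\end{gather*}

(c) $W_5\subset\P^7$ is the smooth quintic del Pezzo fourfold. It contains a distinguished plane $\Pi$ and a family of planes $\Pi_z$, $z\in\P^1$ (see Theorem \ref{thm:W5}).
\end{defi}

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\in\{3,4\}$ with $B_2(X)=2$. The two conditions below are equivalent.
\begin{enumerate}
\item[(1)] $X$ admits a $\G_a^n$-structure.
\item[(2)] $X$ is isomorphic to one of
\begin{enumerate}
\item[(I)] the projectivization of a direct sum of line bundles on a projective space or on $Q^3$;
\item[(II)] the blow-up of $\P^n$ along a smooth subvariety of codimension at least two contained in a hyperplane;
\item[(III)] $X_{P,Q}$;
\end{enumerate}
or $n=4$ and $X$ is isomorphic to one of
\begin{enumerate}
\item[(IV)] the blow-up of $W_5$ along a point of $\Pi$, a smooth curve in $\Pi$, or a plane $\Pi_z$;
\item[(V)] a quadric fibration over $\P^1$ with at most one singular fiber;
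\item[(VI)] $\P(\cE_\tau)$ with $\tau$ admissible.
\end{enumerate}
\end{enumerate}
\end{thm}

The theorem classifies varieties rather than actions, and the six types overlap. It settles the case $B_2=2$ of the problem left in \cite{FM}.

\begin{cor}\label{cor:fano}
A smooth Fano fourfold with $B_2=2$ admits a $\G_a^4$-structure if and only if it belongs to one of the following $23$ types.
\begin{enumerate}
\item[(a)] The nine toric ones, and $\P_{Q^3}(\cO\oplus\cO(k))$ for $k=0,1,2$.
\item[(b)] The blow-up of $\P^4$ along a conic, a twisted cubic, an elliptic quartic curve, or a smooth surface of degree $2$, $3$ or $4$ in a hyperplane.
\item[(c)] $X_{P,Q}$ with $(p,q)=(2,1)$ or $(3,1)$.
\item[(d)] The blow-up of $W_5$ along a line in $\Pi$ or along a plane $\Pi_z$.
\item[(e)] The projectivization of a locally free cokernel of $\cO(-1)\to\cO^{\oplus3}\oplus\cO(1)$ on $\P^2$ of rank three.
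\end{enumerate}
\end{cor}

The plan of the paper is as follows. Known results are collected in \S\ref{sec:pre}. In \S\ref{sec:curves} we study, in any dimension, rational curves which meet the boundary only once. We show that a rational curve of least degree through a general point is of this kind. In \S\ref{sec:12} we prove $(1)\Rightarrow(2)$ by examining an extremal contraction of $X$. The hardest case is a divisorial contraction, since its target may be singular, and this is where \S\ref{sec:curves} is used. The actions are constructed in \S\ref{sec:21}, and Corollary \ref{cor:fano} is deduced in \S\ref{sec:fano}.

\begin{NaC}
Subvarieties are irreducible. An extremal contraction is the contraction of a $K$-negative extremal ray. Projectivizations parametrize quotients. A quadric fibration is a divisor of relative degree two in a projective bundle. We also write:
\begin{itemize}
\item $G$: the group $\G_a^n$, viewed as a vector space with coordinates $x_1,\dots,x_n$ and identified with the open orbit.
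\item $H_\infty$: the hyperplane at infinity of $G\subset\P^n$, often viewed as a divisor over another compactification.
\item $\deg_Bg$: the order of the pole of a function $g$ along a prime divisor $B$.
\item $a_B$: the order of the pole of $dx_1\wedge\dots\wedge dx_n$ along $B$.
\item $h$: the pull-back of the hyperplane class.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:pre}

This section gathers what we need about group actions, extremal contractions and Fano varieties of large index.

\begin{thm}[{\cite[Theorems 2.5, 2.7]{HT}}]\label{thm:HT}
Let $X$ be a smooth projective $G$-variety with boundary components $D_i$. Then the $D_i$ form a basis of $\Pic X$ and generate the effective cone, and $-K_X\sim\sum a_{D_i}D_i$ with $a_{D_i}\ge2$.
\end{thm}

In particular $K_X$ is negative on every curve meeting $G$. So if $B_2(X)=2$ and $X$ maps onto a variety of dimension strictly between $0$ and $n$, then $X$ has an extremal contraction of fiber type.

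\begin{thm}[{\cite[Theorem 7.2.1]{Bri}}]\label{thm:bla}
An action of a connected algebraic group descends along every proper morphism $f\colon X\to Y$ with $f_*\cO_X=\cO_Y$.
\end{thm}

\begin{thm}[{\cite[\S3, Theorem 6.1]{HT}, \cite{Sha}}]\label{thm:low}
\
\begin{enumerate}
\item[(1)] A smooth projective $\G_a^m$-variety with $m\le3$ and irreducible boundary is $\P^m$ or $Q^3$, and the boundary is a hyperplane section.
\item[(2)] In suitable affine coordinates, a $\G_a^m$-structure on $\P^m$ with $m\le3$ is generated either by
\[
\partial_w,\qquad \partial_{u_i}+(\partial q/\partial u_i)\,\partial_w\quad(1\le i<m)
\]
for a quadratic form $q(u)$, possibly zero, or by
\[
\partial_{u_3},\qquad \partial_{u_2}+u_1\partial_{u_3},\qquad \partial_{u_1}+u_1\partial_{u_2}+u_2\partial_{u_3}.
\]
\item[(3)] Every $G$-structure on a smooth quadric is \emph{standard}: the quadric is the closure $\{tu=q(x)\}$ of the image of $x\mapsto[1:x:q(x)]$ for a quadratic form $q$ on $G$.
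\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Tod}, \cite{Fuj1}}]\label{thm:W5}
Let $Z=\{q_1=q_2=q_3=0\}\subset H_\infty$ be a twisted cubic. The map $x\mapsto[1:x:q_1:q_2:q_3]$ extends to a morphism $\Bl_Z\P^4\to W_5$. It is the blow-up of a plane $\Pi$, and its exceptional divisor is the strict transform of $H_\infty$. The fiber of $\Bl_Z\P^4$ over $z\in Z$ is mapped onto a plane $\Pi_z$.
\end{thm}

Thus $G$ acts on $W_5$ and fixes $\Pi$ pointwise. The other orbits in the boundary are the affine planes $\Pi_z\setminus\Pi$. The lines of $G$ with direction $z$ close up to lines of $W_5$ meeting $\Pi_z$. Hence the projection from $\Pi_z$ gives a contraction of fiber type on $\Bl_{\Pi_z}W_5$.

\begin{thm}\label{thm:contr}
Let $f\colon X\to Y$ be an extremal contraction of a smooth projective variety.
\begin{enumerate}
\item[(1)] \textup{(\cite[Theorem 2.3]{And}, \cite{AW})} If $f$ is birational, then over the locus where the fibers have dimension at most one it is the blow-up of a smooth variety along a smooth center.
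\item[(2)] \textup{(\cite[Theorem 1.1]{Wis}, \cite[\S5]{AO})} If $f$ is divisorial, then the length of the ray is at most the dimension of any non-trivial fiber. If equality holds for all of them, then $Y$ is smooth and $f$ is the blow-up of a smooth subvariety.
\item[(3)] \textup{(\cite[(1.3.3)]{AW})} If $f$ is birational with fibers of dimension at most two, then $\cO(-K_X)$ is $f$-generated.
\item[(4)] \textup{(\cite[\S2]{BW})} Suppose that a divisor $D$ restricts to a hyperplane on a general fiber $\P^d$, and that all fibers have dimension at most $d+1$. Then $Y$ is smooth, $f_*\cO(D)$ is reflexive and $X=\P(f_*\cO(D))$.
\item[(5)] \textup{(\cite{Kaw})} If $\dim X=4$ and $f$ is small, then its exceptional locus is a disjoint union of planes with normal bundle $\cO(-1)^{\oplus2}$. The flip is smooth. It is obtained by blowing up these planes and contracting the exceptional divisors onto rational curves with normal bundle $\cO(-1)^{\oplus3}$.
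\end{enumerate}
\end{thm}

\begin{thm}\label{thm:index}
Let $Y$ be a klt projective variety of dimension $n$, and $L$ an ample Cartier divisor with $-K_Y\equiv rL$, $r>0$.
\begin{enumerate}
\item[(1)] \textup{(\cite[Theorem 3.1.6]{BS})} If $r\ge n$ is an integer, then $(Y,L)$ is $\P^n$ or a quadric, with the hyperplane class.
\item[(2)] \textup{(\cite{Fuj3})} If $-K_Y\sim(n-1)L$, then $h^0(L)=L^n+n-1$. Moreover $L$ is free if $L^n\ge2$ and very ample if $L^n\ge3$.
\item[(3)] \textup{(\cite[Main Theorem]{Amb})} If $n\ge2$ and $r>n-3$, then $|L|\neq\emptyset$ and its general member is a klt variety.
\end{enumerate}
\end{thm}

We close with two elementary lemmas.

\begin{lem}\label{lem:secant}
Let $Z\subset\P^3$ be a non-degenerate curve. A non-zero form of multiplicity at least $k$ along $Z$ has degree at least $2k$. If $Z$ is smooth and, for some $k$, such forms of degree $2k$ map $\P^3$ onto a surface, then $Z$ is a twisted cubic.
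\end{lem}

\begin{proof}
The secant lines cover $\P^3$, which gives the bound. The forms of degree $2k$ contract the secant lines. If the image is a surface, then only one secant line passes through a general point, so a general plane projection of $Z$ has exactly one node. With $d=\deg Z$, Castelnuovo's bound gives $\binom{d-1}{2}-1\le(d-2)^2/4$. Hence $d=3$.
\end{proof}

\begin{lem}\label{lem:extr}
Let $f\colon X\to Y$ be a birational morphism of projective varieties, with $X$ smooth and $Y$ terminal and $\Q$-factorial. Suppose that $f$ has a single exceptional divisor $E$, of discrepancy $\delta$, and set $\Sigma=f(E)$.
\begin{enumerate}
\item[(1)] Let $H\ne E$ be a divisor over $Y$ with center in $\Sigma$, and let $c$ be the codimension of its center on $X$. Then its discrepancy over $Y$ is at least $c-1+\delta\ord_HE$, and this number is at least $1+\delta$.
\item[(2)] $X$ is the only normal variety, projective and birational over $Y$, whose sole exceptional divisor is $E$.
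\item[(3)] If $Y$ is smooth at the generic point of $\Sigma$, then $E$ is the divisor obtained by blowing up $\Sigma$.
\item[(4)] If $\codim\Sigma=2$ and $\Sigma$ lies in a smooth hypersurface near a smooth point $y$ of $Y$, then $\Sigma$ is smooth at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from $K_X=f^*K_Y+\delta E$, because the center of $H$ on $X$ is a proper subvariety of $E$. On a variety as in (2) the divisor $-E$ is relatively ample, so the variety is $\operatorname{Proj}\bigoplus_kf_*\cO(-kE)$. In (3), the blow-up divisor has discrepancy $\codim\Sigma-1\le\delta$, so it equals $E$ by (1). In (4), write $\Sigma=\{t=g=0\}$ in local coordinates, with $g$ independent of $t$. The blow-up has a smooth chart and the chart $\{tv=g\}$. It is normal, so it coincides with $X$ near $y$. It is smooth only if $\Sigma$ is.
\end{proof}

\section{Curves meeting the boundary once}\label{sec:curves}

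In this section $X$ is a smooth projective $G$-variety of arbitrary dimension and arbitrary $B_2$.

An element $\gamma\in G((s^{-1}))$ extends to an arc in $X$. Since $G$ preserves each boundary component, we have:
\begin{itemize}
\item[$(*)$] Adding an element of $G[[s^{-1}]]$ to $\gamma$ changes neither its orders of contact with the boundary components nor the orbit of its center.
\end{itemize}
This invariance is familiar from the theory of height zeta functions, see \cite{CLL}.

Fix a very ample divisor $A\ge0$ supported on the boundary. A polynomial $\gamma\in G[s]$ extends to a morphism $\P^1\to X$, whose degree is the maximum of $\deg_sg(\gamma(s))$ over $g\in H^0(A)\subset\C[G]$. So this degree can only drop under specialization, and a family of polynomials on which it is constant gives a family of morphisms.

\begin{nota}
Let $B$ be a boundary component.
\begin{itemize}
\item $M_B\subset sG[s]$: the locally closed set of polynomials $\gamma$ with $B\cdot\gamma=1$ which meet no other boundary component.
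\item $e_B$: the degree in $s$ of a general $\gamma\in M_B$.
\item $Z_B\subset H_\infty$: the closure of the set of directions of the leading coefficients of general $\gamma\in M_B$.
\end{itemize}
\end{nota}

\begin{lem}\label{lem:M}
\
\begin{enumerate}
\item[(1)] $M_B$ is smooth and irreducible of dimension $a_B-1$. Its tangent spaces are stable under the shift $\sigma(g)=g/s-g'(0)$.
\item[(2)] For $g\in\C[G]$ we have $\deg_Bg=\deg_sg(c+\gamma(s))$, where $c\in G$ and $\gamma\in M_B$ are general.
\item[(3)] $a_B-1\ge e_B(\dim Z_B+1)$.
\item[(4)] If $e_B=1$, then $\dim Z_B=a_B-2$. Moreover, if $g=\sum g_k$ with $g_k$ homogeneous of degree $k$, then $\deg_Bg=\max_k(k-\mult_{Z_B}g_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B^\circ\subset B$ be the set of smooth points of the boundary. By $(*)$, $M_B$ is the set of polar parts of arcs transversal to $B^\circ$. The polar part depends algebraically on a finite jet, so $M_B$ is non-empty and irreducible. By $(*)$ again, the translates of the points $\gamma(\infty)$ cover $B^\circ$. This gives (2).

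The bundle $\mathcal T=\gamma^*T_X(-\log B)$ has degree $a_B-1$. It is generated by $G$ over $\A^1$, hence nef. The deformations of $\gamma$ in $M_B$ are governed by the sheaf $\mathcal T(-1)$ of sections vanishing at $s=0$, which has $h^1=0$ and $h^0=a_B-1$. If $g$ is such a section, then $g/s$ and $g'(0)$ are sections of $\mathcal T$. This proves (1).

The leading coefficient maps $M_B$ dominantly to the cone over $Z_B$. So a general tangent space contains $\dim Z_B+1$ polynomials of degree $e_B$ with independent leading coefficients. Their shifts give (3). If $e_B=1$, then $M_B$ is dense in this cone, and (4) follows from (2) by expanding $g_k$ at a general point of the cone.
\end{proof}

\begin{lem}\label{lem:small}
Suppose that every non-zero linear form has a pole along $B$, and that $a_B\le\min(n,4)$. Then the coefficients of the members of $M_B$ span $G$, and one of the following holds.
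\begin{enumerate}
\item[(1)] $a_B\ge3$, $e_B=1$ and $Z_B$ is non-degenerate.
\item[(2)] $a_B=4$, $e_B=2$ and $Z_B$ is a point.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:M} (2). Suppose that $e_B=a_B-1$. Since $M_B$ is stable under rescaling $s$, the tangent space at a general $\gamma$ contains $s\gamma'$, and it is then spanned by the shifts of $s\gamma'$. So the coefficients of all tangent vectors lie in the span of the coefficients of $\gamma$. This span is therefore independent of the general $\gamma$, and $n\le e_B=a_B-1$, a contradiction. Hence $e_B\le a_B-2$, and Lemma \ref{lem:M} (3) gives the result.
\end{proof}

Call $B$ \emph{minimal} if the members of $M_B$ have the least $A$-degree among all rational curves through $0$. For $B_2=1$, and assuming that the variety of minimal rational tangents is smooth, part (1) below is contained in \cite[Proposition 5.4]{FH}. Its toric counterpart is \cite[Proposition 3.2]{Bat}.

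\begin{prop}\label{prop:min}
\
\begin{enumerate}
\item[(1)] $X$ has a minimal boundary component.
\item[(2)] If $B$ is minimal, then $M_B$ is closed in $sG[s]\setminus\{0\}$. In particular $Z_B$ is smooth if $e_B=1$.
\item[(3)] If $B$ is minimal, then the curves of $M_B$ sweep out a closed subvariety $T_B$ of dimension $a_B-1$ which meets no other boundary component.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma\colon\P^1\to X$ be a non-constant morphism of least degree among those meeting $G$. Regard it as a rational function with values in $G$, and let $\gamma_p$ be its polar part at a pole $p$. By $(*)$ we have $D_i\cdot\gamma=\sum_pD_i\cdot\gamma_p$ for every boundary component $D_i$. Minimality forces $\gamma$ to have a single pole.

Now $\gamma$ is free, so a general deformation of it meets the boundary transversally at smooth points (see \cite[II.3]{Kol}). This deformation also has a single pole. After a translation and a reparametrization it lies in some $M_B$, which proves (1).

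A non-zero limit of members of $M_B$ cannot have smaller degree, so it lies in $M_B$. This is (2). It follows that $M_B/\G_m$ is proper and $T_B$ is closed. By bend-and-break only finitely many of the curves pass through a point other than $0$. Hence $\dim T_B=\dim M_B$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} $(1)\Rightarrow(2)$}\label{sec:12}

The following is in force throughout this section.

\begin{assu}
$X$ is a smooth projective $G$-variety of dimension $n\in\{3,4\}$ with $B_2(X)=2$, and $f\colon X\to Y$ is an extremal contraction.
\end{assu}

By Theorem \ref{thm:HT}, such an $f$ exists and the boundary has two components. By Theorem \ref{thm:bla}, $f$ is equivariant.

\subsection{Contractions of fiber type}\label{ss:fiber}

Let $\dim Y<n$. Write $G=G''\times G'$, where $G'$ is the stabilizer of a general point of $Y$. Over the open orbit $U\cong G''$ we have $f^{-1}(U)\cong U\times F$, where $F$ is a smooth $G'$-variety. Each boundary component of $F$ or of $Y$ gives one of $X$. So both have irreducible boundary, and $F$ is a projective space or $Q^3$. Let $D$ be the horizontal boundary component of $X$, and $B$ the boundary of $Y$.

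If $F=Q^3$, then $D$ embeds $X$ as a quadric fibration over $\P^1$ by \cite[(11.8)]{Fuj2}. The fibers over $U$ are smooth, so $X$ is of type (V).

Let $F=\P^d$. Since $f$ is extremal, no divisor is mapped to a point unless $Y$ is a curve. As $n\le4$, all fibers have dimension at most $d+1$. By Theorems \ref{thm:contr} (4) and \ref{thm:low} (1), $Y$ is a projective space or $Q^3$, and $X=\P(\cE)$ with $\cE=f_*\cO(D)$ reflexive. If $Y=\P^1$, then $X$ is of type (I).

\begin{nota}\label{nota:lattice}
Set $K=\C(Y)$, $\deg=\deg_B$ and $K_{\le j}=\{g\in K\mid\deg g\le j\}$. Let $z_1,\dots,z_d$ be affine coordinates on $F$. A \emph{lattice} is a free $K_{\le0}$-submodule of rank $d+1$ in $K\oplus\bigoplus Kz_i$. Taking the stalk at the generic point of $B$ identifies the reflexive extensions of $\cO_U\oplus\bigoplus\cO_Uz_i$ to $Y$ with the lattices.
\end{nota}

The lattice $\Lambda$ of $\cE$ satisfies $\Lambda\cap K=K_{\le0}$ and is stable under the Lie algebra of $G$. Below, $\partial$ runs through the Lie algebra of $G''$.

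First let $d=1$. Then $\Lambda=K_{\le0}\oplus K_{\le-k}(z-\vp)$ for some $k\in\Z$ and $\vp\in K$, and stability means
\begin{equation}\label{eq:rk2}
k\ge0,\qquad\deg\partial\vp\le k.
\end{equation}
The isomorphism class of $\cE$ depends only on $k$ and on $\vp$ modulo $K_{\le k}+\C[U]$.

\begin{lem}\label{lem:P}
If $d=1$ and $Y=\P^{n-1}$, then $X$ is of type \textup{(I)} or \textup{(III)}.
\end{lem}

\begin{proof}
Use the coordinates of Theorem \ref{thm:low} (2), and expand $\vp$ as a descending series of homogeneous rational functions $\vp_j$. We claim that we may take $\vp=\vp_{k+1}$.

For an action of the first kind, \eqref{eq:rk2} reads
\[
\partial_w\vp_j=0\ \ (j\ge k+2),\qquad
\partial_{u_i}\vp_{j+1}+\frac{\partial q}{\partial u_i}\,\partial_w\vp_j=0\ \ (j\ge k+1).
\]
Hence $\vp_j=0$ for $j\ge k+3$, and $d\vp_{k+2}$ is a multiple of $dq$. By Euler's formula $\vp_{k+2}^2\in\C q^{k+2}$. So $\vp_{k+2}$ is a polynomial and may be dropped.

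For the other action, \eqref{eq:rk2} gives $\deg\partial_{u_i}\vp\le k+3-i$, so $j=\deg\vp\le k+3$. If $j>k$, then $\vp_j/u_1^j$ is an invariant function on $B$. It is constant because $B$ has a dense orbit. The polynomials
\begin{gather*}
u_1^j-ju_1^{j-2}u_2+ju_1^{j-3}u_3+\tfrac{j(j-3)}2u_1^{j-4}u_2^2\qquad(j=k+3),\\
u_1^j-ju_1^{j-2}u_2\qquad(j=k+2)
\end{gather*}
satisfy \eqref{eq:rk2}. Subtracting multiples of them proves the claim.

If $\vp$ is now a polynomial, then $\cE$ splits. Otherwise $\vp=P/Q$ with coprime forms of degrees $p=q+k+1$ and $q\ge1$. The elements $1$, $-z$ and $Qz-P$ define a complex
\[
0\to\cO\xrightarrow{(P,Q,t)}\cO(p)\oplus\cO(q)\oplus\cO(1)\to\cE(p)\to0
\]
which is exact in codimension one. The cokernel of the first map is reflexive, since $P=Q=t=0$ has codimension three. So the complex is exact, and $X$ is given by the equation in Definition \ref{def:ex} (a). It is smooth if and only if $dP,dQ,dt$ are independent at the common zeros, which is the transversality condition.
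\end{proof}

\begin{lem}\label{lem:Q}
If $d=1$ and $Y=Q^3$, then $X$ is of type \textup{(I)} or $X\cong\Bl_{\Pi_z}W_5$.
\end{lem}

\begin{proof}
Write $Y=\{tu=q(x)\}$, and let $C=\{q=0\}\subset G''$. Then $K_{\le j}/K_{\le j-1}$ is the space of homogeneous rational functions of degree $j$ on $C\times\A^1_u$. The derivative in a direction $c$ acts on it as $dq(c)\,\partial_u$.

If $j=\deg\vp>k$, the leading term of $\vp$ is therefore independent of $u$. So $\vp=\vp_j(x)+\vp'$, where $\deg\vp'<j$ and $\vp_j$ is homogeneous of degree $j$ with no zero or pole along $C$. If $j\ge k+2$, the terms of degree $j-1$ in $\partial\vp$ show that $d\vp_j$ is proportional to $dq$ along $C$. Then $\vp_j|_C$ is constant, which is absurd. Thus we may assume that $\vp$ is homogeneous of degree $k+1$ in $x$, and only $\vp|_C$ matters.

Identify $\C[C]$ with the even part $R$ of $\C[\alpha,\beta]$. If $\vp|_C\in R$, then $\cE$ splits. Otherwise $\vp|_C=P/Q$ with coprime binary forms, $\deg Q\ge1$ and $\deg P=\deg Q+2k+2$.

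Let $\cE'=\cO(1)\oplus\cO(-k)$ have the lattice $K_{\le1}\oplus K_{\le-k}z\supset\Lambda$. Near the vertex of $B$ we have $\cE'/\cE\cong N=RP+RQ$. Let $N'$ be the even or odd part of $\C[\alpha,\beta]$ which contains $N$. It has depth two, so at the vertex
\[
\Ext^1(\cE,\cO)\cong\Ext^2(N,\cO)\cong\Ext^3(N'/N,\cO).
\]
At a point where $\cE$ is not free it is the cokernel of a map $(g_1,g_2,g_3)\colon\cO\to\cO^{\oplus3}$, and the smoothness of $X$ forces the $g_i$ to be local coordinates. Hence $\dim N'/N\le1$.

The algebra $\C[\alpha,\beta]/(P,Q)$ is non-zero in each degree from $0$ to $\deg P+\deg Q-2$, and $N'/N$ is its part with the parity of $\deg Q$. It follows that $\deg Q=1$, $\deg P=3$ and $k=0$. Modulo linear forms and coordinate changes, $\vp|_C=\beta^3/\alpha$. So there is at most one $X$ with $\cE$ non-split.

Now $\Bl_{\Pi_z}W_5$ is a $G$-variety with boundary components $E$ and $h-E$, where $E$ is exceptional, and $|h-E|$ gives a contraction of fiber type. Since $-K=2E+3(h-E)$, the general fiber is $\P^1$. Since $h^0(h-E)=5$, the base is $Q^3$. Comparing with $-K_X=2D+(3+k)f^*B$ gives $k=0$. This variety is not $\P^1\times Q^3$, so it is the non-split one.
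\end{proof}

\begin{lem}\label{lem:rk3}
If $d=2$ and $Y=\P^2$, then $X$ is of type \textup{(VI)}.
\end{lem}

\begin{proof}
The group $G'$ is generated by $\partial_{z_2}$ and $\partial_{z_1}+\ve z_1\partial_{z_2}$ with $\ve\in\{0,1\}$. Write
\begin{equation}\label{eq:lat}
\Lambda=K_{\le0}\oplus K_{\le-k}(z_1-\vp)\oplus K_{\le-l}(z_2-\psi z_1-\theta).
\end{equation}
We may change $\vp$ modulo $K_{\le k}$ and $\theta$ modulo $K_{\le l}$. We may also change $\psi$ modulo $K_{\le l-k}$ if we adjust $\theta$. Stability under $G''$ means
\begin{equation}\label{eq:base}
\deg\partial\vp\le k,\qquad\deg\partial\psi\le l-k,\qquad\deg(\partial\theta+\vp\,\partial\psi)\le l.
\end{equation}
Stability under $G'$ means that $k,l\ge0$ and
\begin{equation}\label{eq:fib}
\deg\psi\le l\ \text{ if }\ve=0,\qquad l\ge k\text{ and }\deg(\vp-\psi)\le l\ \text{ if }\ve=1.
\end{equation}

If $\ve=0$, we choose the linear coordinates $z_1,z_2$ so that $k$ is as small as possible. In both cases we then have:
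\begin{equation}\label{eq:norm}
\text{if }l<k,\text{ then }\deg(\psi-c)\ge0\text{ for all }c\in\C.
\end{equation}
Indeed, otherwise we could lower $k$ by taking $z_2-cz_1$ as the first coordinate.

\step{1} Suppose that $G''$ acts by translations. By \eqref{eq:base}, $\deg(\psi-c)\le l-k+1$ for some constant $c$, so $l-k\ge-1$ by \eqref{eq:norm}. We may thus take $\vp$ and $\psi$ homogeneous of degrees $k+1$ and $l-k+1$. The last condition in \eqref{eq:base} lets us take $\theta=\theta_{l+2}+\chi$, with homogeneous terms of degrees $l+2$ and $l+1$, and gives $d\theta_{l+2}=-\vp\,d\psi$. Hence $d\vp\wedge d\psi=0$, and Euler's formula gives
\begin{equation}\label{eq:theta}
\theta=\chi-\tfrac{l-k+1}{l+2}\,\vp\psi.
\end{equation}
If $k=0$ and $\psi\ne0$, then $\deg\psi=l+1$, and \eqref{eq:fib} forces $\ve=1$, $l=0$ and $\psi=\vp$. So $\tau=(k,l,\vp,\psi,\chi)$ is admissible. Expanding $g_0+g_1z_1+g_2z_2$ in the basis \eqref{eq:lat} shows that $\cE=\cE_\tau$.

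\step{2} Suppose that $G''$ is generated by $\partial_w$ and $\partial_u+u\partial_w$. We may pass to the completion of $K$, which is $\C(\xi)((s^{-1}))$ with
\[
s=\sqrt{u^2-2w}=u-w/u-\cdots,\qquad\xi=u-s.
\]
The two vector fields become $s^{-1}(\partial_\xi-\partial_s)$ and $\partial_\xi$. So \eqref{eq:base} holds for $\partial=\partial_\xi$ and for $\partial=s^{-1}\partial_s$.

By the former we may take $\vp,\psi,\theta\in\C[s,s^{-1}]$. By the latter and \eqref{eq:norm}, we have $l-k\ge-1$, and the degrees of $\vp,\psi,\theta$ are at most $k+2$, $l-k+2$, $l+4$.

Give $u$ and $w$ the weights $1$ and $2$. Then $s^j$ is a series of monomials $u^aw^b$ of weight $j$ with $b\ge0$. Such a monomial is a polynomial as soon as its degree is at least half of its weight. Hence $\vp$ is congruent modulo $K_{\le k}$ to a polynomial of weight at most $k+2$. Subtracting it from $z_1$, we reach $\vp=0$, and $\theta$ still has weight at most $l+4$.

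The terms of $\theta$ of degree at least $l+2$ are polynomials. So are the terms of $\psi$ of degree greater than $l-k$, except possibly those of degree $0$ when $k=l+1$. Absorbing the polynomial terms in $z_2$, we obtain $\cE\cong\cE_\tau$ with $\tau=(k,l,0,\psi_0,\chi)$, where $\psi_0=0$ unless $k=l+1$. This $\tau$ is admissible.
\end{proof}

We have proved the following.

\begin{prop}\label{prop:fiber}
If $X$ has an extremal contraction of fiber type, then $X$ satisfies Theorem \ref{thm:main} \textup{(2)}.
\end{prop}

We shall also need a normal form for type (V).

\begin{lem}\label{lem:normal}
A smooth fourfold of type \textup{(V)} is isomorphic to
\[
\{y_1y_5+y_2y_4+t^\ve y_3^2=0\}
\]
in the bundle of lines of $\cF=\bigoplus_{i=1}^5\cO(k_i)$ over $\P^1_{[t:x]}$. Here $\ve\in\{0,1\}$, $k_1\ge\dots\ge k_5$, $k_3=0$ and $k_1+k_5=k_2+k_4=\ve$.
\end{lem}

\begin{proof}
The fourfold is given by a quadratic form on a split bundle $\cF$ with values in some $\cO(\lambda)$, and we may assume it non-degenerate for $t\ne0$. The total space is smooth, so the $t$-derivative of the form has no zero on the projectivized kernel at $t=0$. Hence the discriminant has degree $\ve=5\lambda-2\deg\cF\in\{0,1\}$. After a twist, $\lambda=\ve$ and $\deg\cF=2\ve$. Non-degeneracy gives $k_i+k_{6-i}\le\ve$, and the stated equalities follow.

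If $k_1=0$, the form is constant. If $k_1>0$, then $\cO(k_1)$ is isotropic and pairs by a non-zero constant with a summand of degree $k_5$. These two summands span a hyperbolic plane, which splits off orthogonally. The same argument applies to its complement.
\end{proof}

\subsection{Divisorial contractions}

Let $f$ be divisorial. Its exceptional divisor $E$ is a boundary component. We denote by $B$ both the other component and its image, and set $\Sigma=f(E)$ and $a=a_B$.

The variety $Y$ is terminal and $\Q$-factorial, and it is smooth outside the $G$-stable subvariety $\Sigma\subset B$. Its class group is generated by the ample divisor $B$, and $-K_Y\sim aB$. Every non-constant polynomial has a pole along $B$, so $a\ge3$ by Lemma \ref{lem:small}. Since large multiples of $B$ are free on $Y$, the discrepancy of $H_\infty$ over $Y$ is
\begin{equation}\label{eq:disc}
a\mu-(n+1),\quad\text{where }\ \mu=\ord_{H_\infty}B=\max_{g\in\C[G]\setminus\C}\frac{\deg g}{\deg_Bg}.
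\end{equation}
Here $\deg g$ is the usual degree.

\begin{prop}\label{prop:cartier}
If $B$ is Cartier on $Y$, then $X$ satisfies Theorem \ref{thm:main} \textup{(2)}.
\end{prop}

\begin{proof}
By Theorem \ref{thm:index} (1), either $Y=\P^n$, or $Y$ is a factorial quadric, or $(n,a)=(4,3)$. We use the following remark repeatedly. If $n=4$ and $\Sigma$ is a curve not contained in the singular locus of $Y$, then $E$ has discrepancy $2$ by Lemma \ref{lem:extr} (3). So $Y$ and $\Sigma$ are smooth by Theorem \ref{thm:contr} (2).

\step{1} Let $Y=\P^n$. Then $\Sigma$ lies in a hyperplane. It is smooth by the remark and Lemma \ref{lem:extr} (4). Hence $X$ is of type (II).

\step{2} Let $Y$ be a quadric. If $\Sigma$ is a line or a plane, then $X$ is the normalized blow-up of $\Sigma$ by Lemma \ref{lem:extr}. The projection from $\Sigma$ then lets us apply Proposition \ref{prop:fiber}. We exclude this case.

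Suppose that $Y$ is singular. Then $n=4$, $Y$ is the cone over $Q^3$, and $\Sigma$ contains the vertex. If $\Sigma$ is the vertex, then Lemma \ref{lem:extr} (1), applied both to $X$ and to the blow-up of the vertex, shows that the two coincide. So $X$ is of type (I). Otherwise $\Sigma$ is a surface by the remark. We claim that the action is then standard, with $q$ of rank three.

Theorem \ref{thm:low} (3), applied to the base of the cone, gives $H^0(B)=\langle1,x_1,x_2,x_3,q,w\rangle$ with $q=q(x_1,x_2,x_3)$. Since $x_1,x_2,x_3,w$ are coordinates on $G$, we may take $w=x_4+\vp(x_1,x_2,x_3)$. By unipotence, the partial derivatives of $\vp$ lie in the span of the first five functions. This excludes terms of degree at least three, so we may take $\vp$ to be a quadratic form. An element $c\in G$ acts on $B$ by translating the last two coordinates by $(dq_x(c),d\vp_x(c))$. If $\vp\notin\C q$, then the plane of $B$ over a general point of the conic $q=0$ has an open orbit, whose complement is the vertex line of $B$. Every stable surface is then a plane, which we have excluded. The claim follows.

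Thus $Y=\{tu=q(x)\}$ is standard in all remaining cases, and $\Sigma$ is a cone with vertex $o=[0:\dots:0:1]$. If $\Sigma=\{o\}$, then $X$ is the blow-up of $\P^n$ along a smooth quadric in a hyperplane. Otherwise $n=4$ and $\Sigma$ is the cone over a curve $Z\subset\{q=0\}\subset\P^3$ which is not a line.

By Theorem \ref{thm:contr} (1), $\Sigma$ has isolated singularities, so $Z$ is smooth. The $x_i$ are local coordinates at $o$, so $Z$ is non-degenerate by Lemma \ref{lem:extr} (4). Let $H$ be the divisor obtained by blowing up $o$; its discrepancy is $3$. The ideal $f_*\cO(-kE)$ is generated near $o$ by the forms of multiplicity at least $k$ along $Z$. So $\ord_HE\ge2$ by Lemma \ref{lem:secant}. Lemma \ref{lem:extr} (1) now shows that $\ord_HE=2$ and that the center of $H$ on $X$ is a surface. By Lemma \ref{lem:secant}, $Z$ is a twisted cubic (compare \cite{AW}).

Take $q_1=q$ in Theorem \ref{thm:W5}. Forgetting the last two coordinates is the projection from a line $\lambda\subset\Pi$. It gives a birational morphism $\Bl_\lambda W_5\to Y$ which contracts the boundary divisor of $W_5$ onto $\Sigma$. By Lemma \ref{lem:extr} (2) and (3), $X\cong\Bl_\lambda W_5$.

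\step{3} Let $(n,a)=(4,3)$. By Lemma \ref{lem:small}, $e_B=1$ and $Z=Z_B$ is a non-degenerate curve. By Lemmas \ref{lem:M} (4) and \ref{lem:secant}, $H^0(B)$ is spanned by $1$, the $x_i$ and the quadratic forms vanishing on $Z$.

If there are $j$ independent such forms, then $B^4=j+2$ by Theorem \ref{thm:index} (2). So $|B|$ defines a birational morphism onto a variety of degree $j+2$. For $j=0$ or $1$ the image would be $\P^4$ or a quadric. Hence $j\ge2$, the divisor $B$ is very ample, and $Z$ is a complete intersection of two quadrics or a twisted cubic.

In the first case $Y=\{tu_1=q_1(x),\ tu_2=q_2(x)\}\subset\P^6$. It is singular along the line $\{t=x=0\}$, which is the center of $H_\infty$. By \eqref{eq:disc} the discrepancy of $H_\infty$ is $1$. So $E=H_\infty$ by Lemma \ref{lem:extr} (1), and $Y$ is smooth outside this line. Therefore $Z$ is smooth. The morphism $\Bl_Z\P^4\to Y$ given by the quadrics through $Z$ has $H_\infty$ as its only exceptional divisor, so $X\cong\Bl_Z\P^4$.

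In the second case $Y=W_5$ with the action of Theorem \ref{thm:W5}. So $\Sigma$ is some $\Pi_z$ or lies in $\Pi$, and it is smooth by the remark. Thus $X$ is of type (IV), or of type (II) if $\Sigma=\Pi$.
\end{proof}

From now on $B$ is not Cartier on $Y$. Let $L_0$ be the $f$-ample generator of $\Pic X/f^*\Pic Y\cong\Z$, and write
\[
-K_X\equiv_frL_0,\qquad-E\equiv_fIL_0,\qquad B\equiv_fmL_0.
\]
Then $m$ and $I$ are coprime, $f^*B=B+\frac mIE$, and $I\ge2$ is the Cartier index of $B$. The discrepancy of $E$ is $r/I$, and
\begin{equation}\label{eq:num}
am=Ia_E+r.
\end{equation}
The next lemma is part of the classification in \cite{Mor,And,Bel}. We recall the argument.

\begin{lem}\label{lem:rI}
Let $F$ be a general fiber of $E\to\Sigma$. Then $(\dim F;r,I)$ is $(2;1,2)$, $(3;1,2)$, $(3;1,3)$ or $(3;2,2)$.
\end{lem}

\begin{proof}
By relative vanishing, $p(j)=\chi(F,jL_0)$ satisfies $p(0)=1$ and $p(-r)=0$. By duality $p(-r-I-j)=(-1)^{\dim F}p(j)$. If $r\ne I$, this determines the roots of $p$. We find that either $\dim F=2$ and $rI\,(L_0^2\cdot F)=2$, or $\dim F=3$ and $rI(r+I)\,(L_0^3\cdot F)=12$. If $r=I$, then $2\le r<\dim F$ by Theorem \ref{thm:contr} (2).
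\end{proof}

By Proposition \ref{prop:min}, one of $B$ and $E$ is minimal.

\begin{prop}\label{prop:Bmin}
If $B$ is minimal, then $X$ is of type \textup{(II)}.
\end{prop}

\begin{proof}
Since $T_B$ misses $E$, we have $a\le n$, and Lemma \ref{lem:small} applies.

\step{1} We show that $e_B=1$. Otherwise $a=4$ and a general member of $M_B$ is $\gamma=v_1s+\lambda vs^2$, where $v$ is a fixed vector and $\lambda\ne0$. For $c\ne0$ put $b=1/(2\lambda c)$. Then $M_B$ contains
\[
\gamma(cs+b)-\gamma(b)=(v+cv_1)s+\lambda c^2vs^2.
\]
By Proposition \ref{prop:min} (2) it contains $vs$, and its tangent space there contains $vs$ and every $v_1s$. These vectors span $Gs$ by Lemma \ref{lem:small}. But $M_B$ is smooth of dimension three, a contradiction.

Thus $Z=Z_B$ is smooth and non-degenerate of dimension $a-2$.

\step{2} We show that $a=n$. Otherwise $(n,a)=(4,3)$, and \eqref{eq:num} and Lemma \ref{lem:rI} give $(r,I)=(1,2)$. In \eqref{eq:disc} we have $\mu\in\frac12\Z$, and $\mu\le2$ by Lemma \ref{lem:secant}. As $Y$ is terminal, $\mu=2$ and $H_\infty$ has discrepancy $1$. So $H_\infty\ne E$, and its center is not contained in $\Sigma$ by Lemma \ref{lem:extr} (1).

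This center therefore meets the smooth locus of $Y$, and it must be a surface. For large even $k$ it is the image of $\P^3$ under the forms of degree $2k$ in $H^0(kB)$. By Lemma \ref{lem:secant}, $Z$ is a twisted cubic. Lemma \ref{lem:M} (4) then shows that $Y$ has the same section ring as $W_5$. So $B$ is Cartier, a contradiction.

\step{3} Now $Z=\{g=0\}$ is a smooth hypersurface of degree $d\ge2$. By Lemma \ref{lem:M} (4), the ring $\bigoplus_kH^0(Y,kB)$ is generated by $1,x_1,\dots,x_n$ in degree one and $g$ in degree $d-1$. Hence
\[
Y=\{tu=g(x)\}\subset\P(1,\dots,1,d-1).
\]
Since $B$ is not Cartier, $d\ge3$ and $\Sigma$ contains the point $[0:\dots:0:1]$. This point is the center of $H_\infty$, whose discrepancy is $(n+1-d)/(d-1)\le1$ by \eqref{eq:disc}. So $E=H_\infty$ by Lemma \ref{lem:extr} (1). The forms of degree $d$ vanishing on $Z$ define a morphism $\Bl_Z\P^n\to Y$ which contracts only this divisor. Hence $X\cong\Bl_Z\P^n$.
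\end{proof}

\begin{prop}\label{prop:Emin}
If $E$ is minimal, then $X$ has an extremal contraction of fiber type.
\end{prop}

\begin{proof}
The translates of the curves in $M_E$ cover $G$, are $K_X$-negative and have $B$-degree zero. So it is enough to show that $B$ is nef on $X$.

The complete set $T_E\cap E$ misses the $f$-ample divisor $B$, so it is finite over $\Sigma$. Hence $a_E-2\le\dim\Sigma$. By Lemma \ref{lem:rI}, $\dim\Sigma\le1$.

\step{1} Let $\Sigma$ be a point $y$. Then $a_E=2$, so $M_E$ consists of the polynomials $\lambda vs$ for a fixed vector $v$. By \eqref{eq:num}, $am$ equals $5$, $7$ or $6$ for $(r,I)=(1,2)$, $(1,3)$ or $(2,2)$. Since $a\ge3$ and $m$ is prime to $I$, we get $m=1$.

So the closures in $Y$ of the lines parallel to $v$ have degree one against the ample Cartier divisor $IB$. Let $\mathcal H$ be the closure of this family in the Chow variety of $Y$. All its members are irreducible and reduced rational curves through $y$. By bend-and-break, only finitely many of them contain a given point $y'\ne y$.

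A general hyperplane section of $\mathcal H$ avoids these members. It yields a non-constant polynomial $g$ on $G/\C v$ such that the closure of $\{g=0\}$ in $Y$ misses $y'$. By Lemma \ref{lem:M} (2) we have $\deg_Eg=0$, so the closure of $\{g=0\}$ in $X$ is equivalent to a positive multiple of $B$. Hence the stable base locus of $B$ lies in $E$. Since $B|_E$ is ample, $B$ is nef.

\step{2} Let $\Sigma$ be a curve. Then $n=4$, $(r,I)=(1,2)$ and $am=2a_E+1\in\{5,7\}$. So $m=1$ and $a\in\{5,7\}$. Put $L=2B$ on $Y$.

Applying Theorem \ref{thm:index} (3) three times gives a chain $Y\supset Y_3\supset S\supset C$ of klt varieties, each a general member of $|L|$ on the preceding one. The first three are Fano, so $H^0(Y,L)\to H^0(C,L)$ is onto. If $a=7$, then $C$ is rational. If $a=5$, then $\deg L|_C=4g(C)-4>0$, so $\deg L|_C\ge2g(C)$. In both cases $|L|$ is free. Hence $S$ misses $\Sigma$, and it is a smooth del Pezzo surface with $-K_S=(a-4)B|_S$.

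If $a=7$, then $(S,B|_S)=(\P^2,\cO(1))$. Let $a=5$. The morphism defined by $|L|$ is finite and equivariant. It is birational, because $G$ has no non-trivial finite subgroup. So $|-2K_S|$ is birational and $K_S^2\ge2$. In both cases the ring $\bigoplus_kH^0(S,kB)$ is generated in degrees at most two.

The sheaves $\cO_Y(kB)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM}. By vanishing and duality, $H^i(Y,kB)=0$ for $0<i<4$ and all $k$. So the ring above is the quotient of $R=\bigoplus_kH^0(Y,kB)$ by two elements of degree two, and $R$ is also generated in degrees at most two. Its odd part is thus generated by $R_1$ over its even part. This means that $\cO_Y(B)=f_*\cO_X(B)$ is globally generated. As $B\equiv_f-K_X$, Theorem \ref{thm:contr} (3) shows that $|B|$ is free on $X$.
\end{proof}

\subsection{Small contractions}

\begin{prop}\label{prop:flip}
Let $f$ be small, and let $X^+$ be its flip. If $X^+$ satisfies Theorem \ref{thm:main} \textup{(2)}, then so does $X$.
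\end{prop}

\begin{proof}
Here $n=4$ by \cite{Mor}. By Theorem \ref{thm:contr} (5), one extremal ray of $X^+$ contains only finitely many curves. Each such curve $\Gamma$ has normal bundle $\cO(-1)^{\oplus3}$, and $K_{X^+}\cdot\Gamma=1$. We go through the types of $X^+$.

(I) Over $Q^3$, the loci of both rays have dimension at least three. Otherwise $X^+$ is toric. Then so is $X$, and $X$ is of type (I) by \cite{Kle}.

(II) Let $Z$ be the center and $H$ the strict transform of the hyperplane. With $b=\dim Z+2$ we have $-K=bh+(5-b)H$. So $H\cdot\Gamma<0$. As $H$ is smooth, $\cO(H)|_\Gamma$ is a quotient of $\cO(-1)^{\oplus3}$, and $H\cdot\Gamma=-1$. Then $b(h\cdot\Gamma+1)=4$ with $h\cdot\Gamma\ge1$. Thus $Z$ is a point and $X^+$ is Fano, a contradiction.

(III) The second ray is spanned by the lines of the plane $\{t=y_0=y_1=0\}$, a contradiction.

(IV) If the center is a point or $\Pi_z$, then $-K$ is nef. If it is a curve of degree $d$, with exceptional divisor $E$, then $dh-E$ is free and is trivial on the strict transform of $\Pi$. So the second ray contains infinitely many curves. Both cases are impossible.

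(V) In the normal form of Lemma \ref{lem:normal}, the second ray is spanned by the section given by $\cO(k_1)$. Its normal bundle is $\bigoplus_{i=2}^4\cO(k_i-k_1)$. So $(k_i)=(1,0,0,0,-1)$ and $\ve=0$, and $X^+$ is uniquely determined.

On the other hand, the blow-up $X_0$ of $\P^4$ along a conic has a small extremal contraction, which contracts the plane of the conic. On its flip, the hyperplanes through this plane give a fibration with general fiber $Q^3$. This flip is a $G$-variety, so it is of type (V) by \S\ref{ss:fiber}. By uniqueness it is $X^+$. Hence $X\cong X_0$ is of type (II).

(VI) Each $\Gamma$ is $G$-stable, so it lies over the boundary line $\ell\subset\P^2$. The minimal section of $\P(\cE_\tau|_\ell)$ then lies in the same ray, and we take it as $\Gamma$. Choose $j$ so that the tautological class of $\cE'=\cE_\tau(j)$ is trivial on $\Gamma$. Then $\cE'$ is nef, and $K\cdot\Gamma=1$ gives $c_1(\cE')=3j-k-l=4$. So $j\ge2$.

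On every line other than $\ell$ the bundle $\cE'$ is ample, hence equal to $\cO(2)\oplus\cO(1)^{\oplus2}$. The section $1$ gives a map $\cO(j)\to\cE'$ without zeros outside $\ell$. Therefore $j=2$ and this map has no zeros at all. Its cokernel is a rank two bundle which is $\cO(1)^{\oplus2}$ on every line except $\ell$, where it has a trivial quotient. But the jumping lines of such a bundle form a divisor in the dual plane \cite[II.2.2]{OSS}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(1)\Rightarrow(2)$]
If $f$ is of fiber type or divisorial, we conclude by Propositions \ref{prop:fiber}, \ref{prop:cartier}, \ref{prop:Bmin} and \ref{prop:Emin}. Let $f$ be small. By Theorems \ref{thm:contr} (5) and \ref{thm:bla}, the flip $X^+$ is a smooth projective $G$-variety with $B_2=2$ and $B_4(X^+)<B_4(X)$. Induction on $B_4$ and Proposition \ref{prop:flip} finish the proof.
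\end{proof}

\section{Proof of Theorem \ref{thm:main} $(2)\Rightarrow(1)$}\label{sec:21}

We now construct a $G$-structure on each variety of the list. For $\P^2$-bundles over $\P^1$ this was done in \cite{Nag} by elementary links. We use lattices instead.

\begin{lem}\label{lem:lin}
Let $Y$ be a projective space or $Q^3$ with a $G''$-structure, and let $F=\P^d$ carry a $G'$-structure. Let $\cE$ be the reflexive sheaf attached to a lattice as in Notation \ref{nota:lattice}. If the lattice is stable under the Lie algebra of $G=G''\times G'$, then the action on $U\times F$ extends to $\P(\cE)$.
\end{lem}

\begin{proof}
Each $H^0(\cE(jB))$ is a finite-dimensional subspace of $\C[G]$ stable under the Lie algebra, hence under $G$. So $\cE$ is $G$-linearized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(2)\Rightarrow(1)$]
For types (I), (III) and (VI) we apply Lemma \ref{lem:lin}, with the translation action on a projective space or the standard action on $Q^3$.

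For (I), twist the bundle into the form $\cO\oplus\bigoplus\cO(-k_i)$ with $k_i\ge0$. Then $K_{\le0}\oplus\bigoplus K_{\le-k_i}z_i$ is stable when $G'$ acts by translations.

For (III), the pair $k=p-q-1$, $\vp=P/Q$ satisfies \eqref{eq:rk2}. The proof of Lemma \ref{lem:P} identifies the resulting variety with $X_{P,Q}$.

For (VI), take the lattice \eqref{eq:lat} with $\theta$ as in \eqref{eq:theta}. The form $\vp\,d\psi$ is closed and homogeneous of weight $l+2$, so it equals $\frac{l-k+1}{l+2}\,d(\vp\psi)$. This gives \eqref{eq:base}. Condition \eqref{eq:fib} holds with $\ve=0$ if $k\ge1$ or $\psi=0$, and with $\ve=1$ in the remaining case.

For (II), the translations fix the hyperplane pointwise, so they lift to the blow-up. For (IV), the centers are stable under the action described after Theorem \ref{thm:W5}.

For (V), use Lemma \ref{lem:normal}. Put $y'=(y_2,y_3,y_4)$ and $q'=y_2y_4+t^\ve y_3^2$. Given $(c_1,\dots,c_4)\in G$, let $v=(c_it^{k_i-k_5})_{i=2,3,4}$, fix $t$ and $y_5$, and set
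\[
x\mapsto x+c_1t,\qquad y'\mapsto y'+vy_5,\qquad y_1\mapsto y_1-\frac{q'(y'+vy_5)-q'(y')}{y_5}.
\]
This is an action which preserves the equation, and $\{ty_5\ne0\}$ is an open orbit.
\end{proof}

\section{Proof of Corollary \ref{cor:fano}}\label{sec:fano}

It remains to pick out the Fano fourfolds in Theorem \ref{thm:main} (2).

\begin{proof}[Proof of Corollary \ref{cor:fano}]
In each type one ray is $K$-negative, and we test $-K$ on the other.

(I) For $k_i\ge0$, the variety $\P_Y(\cO\oplus\bigoplus\cO(k_i))$ is Fano if and only if $\sum k_i$ is less than the index of $Y$. This gives the twelve types in (a).

(II) A linear center gives a toric variety. If the center is a surface of degree $d$, the second ray is spanned by a line of the hyperplane, of anticanonical degree $5-d$.

If the center is a non-linear curve of degree $d$, it can have no trisecant line. Projection from one of its points then embeds it in a plane, so its genus is $\binom{d-2}{2}$. By Castelnuovo's bound it is a conic, a twisted cubic or an elliptic quartic. These curves are cut out by quadrics, so the blow-ups are Fano. This gives the six types in (b).

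(III) A line in $\{t=y_0=y_1=0\}$ has anticanonical degree $5-p-q$. This gives (c).

(IV) Both rays of $\Bl_{\Pi_z}W_5$ are $K$-negative. If the center is a point, a line of $\Pi$ through it has degree $0$. If it is a curve of degree $d$, a line of $\Pi$ has degree $3-2d$. This gives (d).

(V) The section given by $\cO(k_1)$ has degree $2+\ve-3k_1$. So only $\P^1\times Q^3$ is Fano, and it occurs in (a).

(VI) By \cite{SW}, a non-split rank three bundle on $\P^2$ with Fano projectivization is, up to a twist, the cokernel $\cE'$ of one of
\begin{gather*}
\cO(-1)\to\cO^{\oplus4},\qquad\cO(-2)\to\cO^{\oplus4},\qquad\cO(-1)^{\oplus2}\to\cO^{\oplus5},\\
\cO(-1)\to\cO^{\oplus3}\oplus\cO(1).
\end{gather*}
Since $\cE_\tau$ has a non-zero section and $c_1(\cE_\tau)\le0$, we need $H^0(\cE'(-1))\ne0$. Only the last case has this property. It consists of two bundles, according to whether the three linear entries span a space of dimension three or two. They are the twists $\cE_\tau(1)$ for $\tau=(1,0,0,x_2/x_1,0)$ and $\tau=(1,0,0,0,x_2^2/x_1)$. This gives (e).
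\end{proof}

\end{document}
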